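\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\def\A{\mathbb{A}}
\def\WW{\mathbb{W}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\X{\mathfrak{X}}
\def\HH{\mathcal{H}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\begin{document}

\title[The Whittaker range of the generalized theta lift]{A short proof of the Whittaker range theorem for the generalized metaplectic theta lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Friedberg and Ginzburg extended the theta lift from $Sp_{2n}$ to $SO_{2k}$ to covers of odd degree $r$. Granting two conjectures on theta representations, they showed that the lift of a cuspidal representation can be generic for only $r+1$ values of $k$, and that for each of these values genericity is detected by a period. We give a shorter proof of this theorem. The three inductions by root exchange in the original argument are replaced by one Fourier expansion along isotropic flags, in which a lemma of linear algebra shows that a single orbit contributes.
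\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A classical theta series, restricted to a dual pair, is an integral kernel that carries cusp forms on $Sp_{2n}$ to automorphic forms on $SO_{2k}$. Friedberg and Ginzburg \cite{F-G2} found a kernel that does the same for covers of any odd degree, and in \cite{F-G3} they determined when the resulting lift is globally generic. The purpose of this paper is to prove their theorem by a shorter route.

Let $r=2s+1\ge1$, and let $F$ be a global field, of characteristic not $2$, that has $r$ distinct $r$-th roots of unity. Fix a nontrivial character $\psi$ of $F\backslash\A$, and write $[H]=H(F)\backslash H(\A)$. Let $\pi$ be a genuine irreducible cuspidal representation of the $r$-fold cover $Sp^{(r)}_{2n}(\A)$. For $k\geq 2$, let $\sigma^{(r)}_{n,k}$ be its lift to the $r$-fold cover of the split group $SO_{2k}(\A)$. For $f\in\sigma^{(r)}_{n,k}$ and $\delta\in F^*$, let $\mathcal W_{k,\delta}(f)$ be the Whittaker coefficient of $f$ attached to $\delta$. These objects are defined in Section~\ref{lift}. We use throughout the integers
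$$m=k-\tfrac{r+1}{2},\qquad \ell=n-m=n+\tfrac{r+1}{2}-k .$$

The answer involves Fourier--Jacobi coefficients. Let $U_d\subset Sp_{2N}$ be the unipotent radical of the standard parabolic subgroup with Levi factor $GL_1^d\times Sp_{2N-2d}$. For $u\in U_d$ put
$$\lambda_\delta(u)=u_{1,2}+\dots+u_{d-1,d}+\delta\,u_{d,2N+1-d},\qquad \psi_\delta=\psi\circ\lambda_\delta .$$
If $d\ge1$, there is a homomorphism $l_\delta$ from $U_d$ onto a Heisenberg group with central coordinate $\lambda_\delta$; see \eqref{ldelta}. Given an automorphic form $\phi$ and a classical theta series $\vartheta$, set
$$FJ_{d,\delta}(\phi)(g)=\int_{[U_d]}\phi(ug)\,\vartheta(l_\delta(u)g)\,du ,$$
a function on a cover of $Sp_{2N-2d}(\A)$. For $d=0$ this is the product $\phi\vartheta$. For $d=N$ it is a Whittaker coefficient, and we call a representation \emph{$\psi_\delta$-generic} if $\int_{[U_N]}\phi\,\overline{\psi_\delta}\neq0$ for some $\phi$ in it. For $\ell\ge0$, $\varphi\in\pi$ and a genuine automorphic function $\rho$ on $Sp^{(2r)}_{2\ell}(\A)$, define
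\begin{equation}\label{period}
\mathcal P_\delta(\varphi,\rho)=
\begin{cases}
\displaystyle\int_{[Sp_{2\ell}]}FJ_{m,\delta}(\overline\varphi)(g)\,\rho(g)\,dg&\text{if } m\ge0,\\[3mm]
\displaystyle\int_{[Sp_{2n}]}\overline\varphi(g)\,FJ_{-m,\delta}(\rho)(g)\,dg&\text{if } m\le0.
\end{cases}
\end{equation}
These are the two periods of \cite[Proposition 4]{F-G3}, where our $\vartheta(l_\delta(u)g)$ is written $\theta^{(2),\psi^\delta}(l(u)g)\psi_U(u)$.

Let $\Theta^{(r)}_{2N}$ and $\Theta^{(2r),\psi^\delta}_{2N}$ be the theta representations of \cite{F-G1}. They consist of residues of Eisenstein series, and $\Theta^{(1)}_{2N}$ is trivial. The \emph{descent} $\mathcal D_{2\ell}^\delta$ is the span of the functions $FJ_{s,-\delta}(\theta)$ with $\theta\in\Theta^{(r)}_{2\ell+2s}$. The two hypotheses of \cite{F-G3} are as follows.

\begin{conjecture}[Orbit Conjecture]
The representation $\Theta^{(r)}_{r-1}$ is $\psi_\delta$-generic for every $\delta$.
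\end{conjecture}

\begin{conjecture}[Descent Conjecture]
The space $\mathcal D^\delta_{2\ell}$ is residual, and it has no irreducible summand other than $\Theta^{(2r),\psi^\delta}_{2\ell}$.
\end{conjecture}

For $r=1$ the Whittaker coefficients of the lift were studied by Ginzburg, Rallis and Soudry \cite{G-R-S1}. The general result is \cite[Theorem 2]{F-G3}.

\begin{theorem}[Friedberg--Ginzburg]\label{main}
Assume the Orbit and Descent Conjectures.
\begin{enumerate}
\item If $k>n+\frac{r+1}2$ or $k<n-\frac{r-1}2$, then $\mathcal W_{k,\delta}$ vanishes on $\sigma^{(r)}_{n,k}$ for every $\delta$.
\item If $k=n+\frac{r+1}2$, then $\mathcal W_{k,\delta}$ is nonzero on $\sigma^{(r)}_{n,k}$ exactly when $\pi$ is $\psi_\delta$-generic.
\item If $n-\frac{r-1}2\le k\le n+\frac{r-1}2$, then $\mathcal W_{k,\delta}$ is nonzero on $\sigma^{(r)}_{n,k}$ exactly when $\mathcal P_\delta(\varphi,\rho)\ne0$ for some choice of data with $\rho\in\Theta^{(2r),\psi^\delta}_{2\ell}$.
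\end{enumerate}
\end{theorem}

We obtain it from two statements in which neither conjecture is assumed.

\begin{proposition}\label{criterion}
If $\ell<0$, then $\mathcal W_{k,\delta}$ vanishes on $\sigma^{(r)}_{n,k}$. If $\ell\ge0$, it vanishes if and only if $\mathcal P_\delta(\varphi,\rho)=0$ for all choices of data with $\rho\in\mathcal D^\delta_{2\ell}$.
\end{proposition}

\begin{proposition}\label{lower}
If $\ell>r$, then $\mathcal P_\delta(\varphi,\rho)=0$ for all choices of data with $\rho\in\Theta^{(2r),\psi^\delta}_{2\ell}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $\ell<0$ is contained in Proposition~\ref{criterion}. If $\ell=0$, the period there is the product of $\int_{[U_n]}\overline\varphi\,\psi_\delta$ and a Whittaker coefficient of $\Theta^{(r)}_{r-1}$, so the Orbit Conjecture gives (2). Let $\ell>0$. The Orbit Conjecture implies $\mathcal D^\delta_{2\ell}\ne0$ by \cite[Proposition 4.1]{F-G1}; for $r=1$ this is obvious. The Descent Conjecture then identifies $\mathcal D^\delta_{2\ell}$ with $\Theta^{(2r),\psi^\delta}_{2\ell}$. Now (3) is Proposition~\ref{criterion} for $1\le\ell\le r$, and the rest of (1) follows from Proposition~\ref{lower}.
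\end{proof}

Most of \cite{F-G3} is devoted to what is here Proposition~\ref{criterion}. That proof runs three inductions, each with its own root exchanges and Weyl elements, and separates the cases $m\le0$ and $m>0$. We keep its central idea, which is to lower the rank of the theta representation by $r$ at a time using constant terms. What is new is that the intermediate integrals are never computed. We expand the theta function one row at a time, in the manner of Piatetski-Shapiro and Shalika \cite{PS,Sh}, so that the terms are indexed by isotropic flags. A term can contribute only if its flag is generated from prescribed vectors by an operator of a prescribed shape. A look at leading terms shows that all such flags of full length lie in one orbit, and only the integral attached to that orbit has to be evaluated. This argument uses the cuspidality of $\pi$ only for convergence.

Several tools are borrowed. Lemma~\ref{unfold} is a form of the root exchange of \cite[Section 7.1]{G-R-S3}. Recording characters by elements of the Lie algebra is familiar from \cite{G-G-S,G-G-K-P-S}. The graded computation with the Weil representation in Section~\ref{final} is a special case of the method of Gomez and Zhu \cite{G-Z} and Wang \cite{W}. Proposition~\ref{lower} is proved as indicated in \cite{F-G3}, by the Rankin--Selberg unfolding of \cite{G-R-S2}, which we carry out in full.

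Section~\ref{notation} collects the facts that we quote, and Section~\ref{lift} describes the lift. The expansion is carried out in Section~\ref{expansion}. Propositions~\ref{criterion} and~\ref{lower} are proved in Sections~\ref{final} and~\ref{small}. We close with an example showing that the lower bound on $k$ needs a hypothesis even when $r=1$.

\section{Notation and Properties of the Theta Representations}\label{notation}

Vectors, subspaces and linear forms are defined over $F$. Automorphic forms are smooth and of uniform moderate growth, so our spaces of forms are stable under right translation. Our integrals are continuous in the data, so their vanishing may be tested on dense subspaces. Unipotent groups lift canonically to covers \cite[Appendix I]{M-W}, and the genuine factors of each integrand pair off, so we integrate over linear groups. Each unipotent matrix group below is the image of its Lie algebra under the Cayley transform $c(Z)=(1+Z/2)(1-Z/2)^{-1}$. We use $c$ in place of the exponential.

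Let $E$ be a symplectic space. For $x,x'\in E$, define $xx'\in\mathfrak{sp}(E)$ by $y\mapsto\la x',y\ra x+\la x,y\ra x'$. Put $(X|Z)=\frac12\tr(XZ)$. Then
\begin{equation}\label{trace}
(X|xx')=\la x',Xx\ra\qquad(X\in\mathfrak{sp}(E)).
\end{equation}

The Heisenberg group $\HH(E)$ has the law $(x,t)(x',t')=(x+x',t+t'+\frac12\la x,x'\ra)$, and we write $x$ for $(x,0)$. A \emph{theta series of $E$} is a function $\vartheta$ on the Jacobi group $\HH(E)(\A)\rtimes Sp^{(2)}(E)(\A)$ in the automorphic Weil representation with central character $\psi$. For an isotropic subspace $A$, put $\vartheta^A(h)=\int_{[A]}\vartheta(ah)\,da$. The Fourier expansion along $A$ is
\begin{equation}\label{thetaexp}
\vartheta(h)=\sum_{\xi\in E/A^\perp}\vartheta^A(\xi h),\qquad
\vartheta^A(\xi h)=\int_{[A]}\vartheta(ah)\,\psi(-\la\xi,a\ra)\,da .
\end{equation}
We need two consequences of the formulas for the Schr\"odinger model \cite[Section 1]{G-R-S2}. First, the restrictions of the $\vartheta^A$ to the Jacobi group of $A^\perp/A$ are exactly the theta series of that space. Second, $\vartheta^A$ is left invariant under every adelic $g$ that preserves $A$, has determinant $1$ on $A$, and acts trivially on $A^\perp/A$. For such $g$ the group law gives
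\begin{equation}\label{move}
\vartheta^A(\xi gh)=\vartheta^A\bigl((g^{-1}\xi-\xi,\tfrac12\la g\xi,\xi\ra)\,\xi h\bigr).
\end{equation}

Let $W$ be the space of $Sp_{2n}$, with basis $w_1,\dots,w_n,w_n^*,\dots,w_1^*$ and $\la w_j,w_j^*\ra=1$. Let $W_d$ be the span of the $w_j,w_j^*$ with $j>d$, and let $W_d^\delta$ be this space with its form multiplied by $2\delta$. The homomorphism of the Introduction is
\begin{equation}\label{ldelta}
l_\delta:U_d\to\HH(W_d^\delta),\qquad l_\delta(u)=\bigl(\text{$W_d$-component of }uw_d^*,\ \lambda_\delta(u)\bigr).
\end{equation}
Let $U_d^\circ$ be the inverse image of the center. Then $U_d/U_{d-1}$ is a Heisenberg group with center $U_d^\circ/U_{d-1}$. The characters of $[U_d/U_d^\circ]$ correspond to the vectors of $W_d$, with $w_{d+1}$ giving $\psi(u_{d,d+1})$. The same notation applies to any symplectic space with an ordered symplectic basis.

The next lemma will be used for all our unfoldings. Let $\phi$ range over a space of automorphic forms on a cover of a symplectic or Jacobi group, and let $N$ be a unipotent subgroup. Let $H$ be a group that maps to the normalizer of $N$, and let $\kappa$ range over a translation invariant set of continuous functions on $[H]$. For a character $\chi$ of $[N]$, with stabilizer $H_\chi$, put $\phi_\chi(h)=\int_{[N]}\phi(uh)\chi(u)\,du$.

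In our applications $H$ and $H_\chi$ are extensions of a symplectic or special linear group by a unipotent group, hence unimodular. The integrands contain one rapidly decreasing factor, a cusp form. The other factors have moderate growth, and by integration by parts these estimates persist for the sum of the absolute values of the terms of a Fourier series. Thus the integrals in the lemma converge absolutely, and locally uniformly under translation of the data.

\begin{lemma}\label{unfold}
The integral $\int_{[H]}\kappa(h)\sum_{\chi'\in H(F)\chi}\phi_{\chi'}(h)\,dh$ is zero for all $\kappa,\phi$ if and only if $\int_{[H_\chi]}\kappa(h)\phi_\chi(h)\,dh$ is zero for all $\kappa,\phi$.
\end{lemma}

\begin{proof}
The first integral equals $\int_{H_\chi(\A)\backslash H(\A)}L(h)\,dh$, where $L(h)$ is the second integral formed with the translates of the data by $h$. This gives one implication. For the other, translate $\phi$ by $u\in N(\A)$. This multiplies $L(h)$ by $\chi(huh^{-1})^{-1}$. So the image of the finite measure $L(h)\,dh$ under the continuous injection $h\mapsto\chi(h\,\cdot\,h^{-1})$ has zero Fourier transform. Hence the measure is zero, and $L(1)=0$ by continuity.
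\end{proof}

We use the following published properties of the theta representations, all of which are also inputs to \cite{F-G3}. The papers \cite{F-G1,F-G2} are written for number fields. Over a function field we take their results as given, as \cite{F-G3} does.

\begin{itemize}
\item[(T1)] For $a>s$, $\alpha\in F^*$ and $\theta\in\Theta^{(r)}_{2N}$, we have $\int_{[U_a^\circ]}\theta(ug)\psi_\alpha(u)\,du=0$. This is the vanishing theorem of \cite[Section 4]{F-G2} for the orbit $((2a)1^{2N-2a})$.
\item[(T2)] The constant terms of $\Theta^{(r)}_{2N}$ along the parabolic subgroup with Levi factor $GL_a\times Sp_{2N-2a}$ form the representation $\Theta^{(r)}_{GL_a}\otimes\Theta^{(r)}_{2N-2a}$, up to a power of $|\det|$ \cite[Section 2, Proposition 1]{F-G1}. Here $\Theta^{(r)}_{GL_a}$ is the theta representation of Kazhdan and Patterson.
\item[(T3)] The representation $\Theta^{(r)}_{GL_a}$ is globally generic if and only if $a\le r$ (\cite{K-P}; see also \cite[Theorem 1.1]{Cai}).
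\item[(T4)] The representation $\Theta^{(2r),\psi^\delta}_{2\ell}$ is generated by residues of the Eisenstein series induced from $\Theta^{(r)}_{GL_\ell}$, twisted by a Weil factor, on the Siegel parabolic subgroup \cite[Section 2]{F-G1}.
\end{itemize}

\begin{lemma}\label{close}
Let $N\ge r>1$. For $\theta\in\Theta^{(r)}_{2N}$ and $a\le N$, put
$$\theta_a(g)=\int_{[U_{a-1}]}\theta(ug)\,\psi(u_{1,2}+\dots+u_{a-1,a})\,du .$$
Then $\theta_r$ equals its constant term along $U_r/U_{r-1}$. The restrictions of the functions $\theta_r$ to $Sp^{(r)}_{2N-2r}(\A)$ span a dense subspace of $\Theta^{(r)}_{2N-2r}$.
\end{lemma}

\begin{proof}
Let $a\ge r$, and expand $\theta_a$ along $U_a/U_{a-1}$. By (T1) the center acts trivially. So $\theta_a$ is the sum of its constant term $\theta_a^+$ and, if $a<N$, of translates of $\theta_{a+1}$. Now $\theta_a^+$ is the Whittaker coefficient on $GL_a$ of the constant term in (T2). By (T3) it vanishes for $a>r$, so descending induction gives $\theta_a=0$ for $a>r$. Thus $\theta_r=\theta_r^+$, and the last claim follows from (T2) and (T3).
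\end{proof}

\section{The Generalized Theta Lift}\label{lift}

We restate the construction of \cite{F-G2} without matrices. Let $V$ be the space of $SO_{2k}$, with standard basis $\epsilon_i$ and $(\epsilon_i,\epsilon_{2k+1-i})=1$. Put
$$e_i=\epsilon_i,\quad e_i^*=\epsilon_{2k+1-i}\quad(i<k),\qquad e_k=\delta\epsilon_k+\epsilon_{k+1},\qquad z=\delta\epsilon_k-\epsilon_{k+1}.$$
Then $(e_k,e_k)=2\delta=-(z,z)$ and $(e_k,z)=0$. Let $V_i$ be the span of $e_1,\dots,e_i$, for $i\le k$, and let $V'$ be the span of $e_k$ and $z$. On the upper maximal unipotent subgroup $N_V$ of $SO(V)$, put
$$\lambda_V(\nu)=\sum_{i<k}(\nu e_{i+1},e_i^*)=\nu_{1,2}+\dots+\nu_{k-2,k-1}+\delta\nu_{k-1,k}+\nu_{k-1,k+1}$$
and $\psi_V=\psi\circ\lambda_V$. By definition, $\mathcal W_{k,\delta}(f)=\int_{[N_V]}f(\nu)\psi_V(\nu)\,d\nu$. Write $v\wedge v'$ for the map $x\mapsto(v',x)v-(v,x)v'$. The Lie algebra $\n_V$ is spanned by the $e_i\wedge v$ with $i<k$ and $v\perp V_i$, and $\lambda_V(e_i\wedge v)=(v,e_{i+1})$.

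Take copies $V[a]$ of $V$, and form the symplectic space
$$\WW=V[1]\oplus\dots\oplus V[s]\oplus W\oplus V[s+1]\oplus\dots\oplus V[2s].$$
Here $\la v[a],v'[r-a]\ra=(-1)^{s-a}(v,v')$, the form on $W$ is the given one, and the other pairings are zero. The group $SO(V)\times Sp(W)$ acts on $\WW$, the first factor diagonally. Give $V[a]$ the \emph{level} $a$, and give $W$ the level $s+\frac12$. Let $\g_d\subset\mathfrak{sp}(\WW)$ consist of the operators that lower the level by $d/2$, and let $U$ be the unipotent radical with Lie algebra $\g_{\ge1}$. Define $S\in\g_{-2}$ by $Sv[a]=v[a+1]$ for $a<2s$, and $S=0$ on $W\oplus V[2s]$.

Identify $\g_1$ with $V\otimes W$ by $v[s]\,w\mapsto v\otimes w$. Then $(S|[Z,Z'])$ is the tensor product symplectic form on $\g_1$, and
$$l:U\to\HH(V\otimes W),\qquad l(c(Z))=(Z_1,(S|Z))$$
is a homomorphism, $Z_1$ being the $\g_1$-component of $Z$. The character of $U$ that appears in \cite{F-G2,F-G3} has been absorbed into the central coordinate. The lift $\sigma^{(r)}_{n,k}$ is spanned by the functions
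$$f(h)=\int_{[Sp(W)]}\int_{[U]}\overline\varphi(g)\,\vartheta(l(u)hg)\,\theta(uhg)\,du\,dg,$$
where $\varphi\in\pi$, $\vartheta$ is a theta series of $V\otimes W$, and $\theta\in\Theta^{(r)}_{\dim\WW}$. Put
$$R=U\rtimes N_V,\qquad H=R\rtimes Sp(W),\qquad K(u\nu g)=\vartheta(l(u)\nu g)\,\psi_V(\nu).$$
Viewing $\varphi$ as a function on $[H]$, we have
\begin{equation}\label{start}
\mathcal W_{k,\delta}(f)=\int_{[H]}\overline\varphi(h)K(h)\theta(h)\,dh .
\end{equation}

\section{The Expansion of the Whittaker Coefficient of $\sigma^{(r)}_{n,k}$}\label{expansion}

In this section $r>1$. The \emph{leading term} of a nonzero vector of $\WW$ is its nonzero component of highest level. For a subspace $Y$, let $\gr Y$ be the span of the leading terms of its elements. Every isotropic flag $(Y_j)$ is conjugate under $U(F)$ to $(\gr Y_j)$, because its stabilizer and the normalizer of $U$ contain a common maximal split torus.

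Let $\beta:\WW\to V$ be the component of level $2s$. Let $\X$ be the set of $X\in\mathfrak{sp}(\WW)$ such that
\begin{equation}\label{defX}
X-S\in\g_{\ge-1},\qquad \beta(X^{2s}e_i[1])\in e_{i+1}+V_i\quad(1\le i<k).
\end{equation}
This set is stable under $H(F)$. The first condition has the following consequence, for integers $a<2s$: if $\eta\in\WW_{\le a}$ has component $v[a]$, then $X\eta$ lies in $\WW_{\le a+1}$ and has component $v[a+1]$.

Put $T=r(k-1)+s$. A \emph{frame} of length $t$, where $0\le t\le T$, is a sequence $y=(y_1,\dots,y_t)$ of independent and pairwise orthogonal vectors of $\WW$. We write $Y_j$ for the span of $y_1,\dots,y_j$, and regard $y_j$ as given only modulo $Y_{j-1}$. We read $y$ in rows of length $r$, and require row $i$ to begin with $e_i[1]$ if $i<k$, and with $z[1]$ if $i=k$. Put $Y^i=Y_{ir}$. The group $H(F)$ permutes the frames. We denote stabilizers by a subscript $y$.

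Completing $y$ to a symplectic basis gives groups $U_{t-1}\subset U_t^\circ\subset U_t$, which we call $N_y\subset N_y^\circ\subset N_y^+$. (They are trivial if $t=0$.) In this basis put
$$\lambda_y(u)=\sum_{j<t,\ r\nmid j}u_{j,j+1},\qquad\theta_y(g)=\int_{[N_y]}\theta(ug)\,\psi(\lambda_y(u))\,du .$$
Define $\theta_y^+$ in the same way using $N_y^+$. For $\alpha\in F^*$, define $\theta^\alpha_y$ using $N_y^\circ$ and the form $\lambda_y(u)+\alpha u_{t,\dim\WW+1-t}$. If $r\nmid t$ and $t<T$, the expansion along $N_y^+/N_y$ reads
\begin{equation}\label{row}
\theta_y=\theta_y^++\sum_{\alpha\in F^*}\theta_y^\alpha+\sum_{y'}\theta_{y'},
\end{equation}
where $y'$ runs over the frames of length $t+1$ that extend $y$. Applying Lemma~\ref{close} to one row after another, and then (T1), we obtain
\begin{equation}\label{smallness}
\theta_y=\theta_y^+\ \text{ if } r\mid t,\qquad \theta_y^\alpha=0\ \text{ if the last row of $y$ has more than $s$ entries.}
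\end{equation}

For a function $\phi$ that is left invariant under $R_y(F)$, put $J_y(\phi)(h)=\int_{[R_y]}K(uh)\phi(uh)\,du$.

\begin{lemma}\label{operator}
Let $\phi$ be one of $\theta_y$, $\theta_y^\alpha$, $\theta_y^+$, and let $N$ and $\lambda$ be the group and the linear form that define it. If $J_y(\phi)\ne0$, then there is an $X\in\X$ such that $(X|\cdot)=\lambda$ on the Lie algebra $\n$ of $N$.
\end{lemma}

\begin{proof}
The group $R\cap N$ is normal in $R_y$, so $\int_{[R\cap N]}K(uh)\psi(-\lambda(u))\,du\neq0$ for some $h$. After conjugating by $U(F)$, we may suppose that the flag of $y$, and hence $\n$, is graded. Then $R\cap N=(U\cap N)\rtimes B$, where $B=N_V\cap N$.

Integration over $c(\n\cap\g_{\ge2})$ shows that $\lambda=(S|\cdot)$ on $\n\cap\g_{\ge2}$. As $\lambda$ vanishes on $[\n,\n]$, the space $A=\n\cap\g_1$ is then isotropic, and
\begin{equation}\label{inner}
\int_{[U\cap N]}\vartheta(l(u)h)\,\psi(-\lambda(u))\,du=\vartheta^A(\xi h)\qquad\text{whenever }\la\xi,\cdot\ra=\lambda\text{ on }A .
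\end{equation}
Since $B$ is unipotent, it preserves a Lagrangian $\Lambda\supset A$. The function \eqref{inner} is the sum of the $\vartheta^\Lambda(\xi h)$ over all such $\xi$ modulo $\Lambda$. By \eqref{move}, the stabilizer of $\xi+\Lambda$ in $B$ acts on the term $\xi$ by the character $\psi(\frac12\la b\xi,\xi\ra)$. For some $\xi$ this character must cancel $\psi(\lambda_V(b)-\lambda(b))$. Taking $b=c(tZ)$ with $t\in\A$, we find that
\begin{equation}\label{moment}
\lambda(Z)=\lambda_V(Z)+\tfrac12\la Z\xi,\xi\ra
\end{equation}
for all $Z\in\n_V\cap\n$ with $Z\xi\in\Lambda$. Adding $\eta\in\Lambda$ to $\xi$ adds $\la Z\xi,\eta\ra$ to the right side, and every linear form on $\n_V\cap\n$ that vanishes on those $Z$ arises in this way. So we can choose $\xi$ such that \eqref{moment} holds on all of $\n_V\cap\n$.

Working one degree at a time, we can therefore extend $\lambda$ to a form $(X|\cdot)$ on $\mathfrak{sp}(\WW)$ that equals $(S|\cdot)$ on $\g_{\ge2}$, equals $\la\xi,\cdot\ra$ on $\g_1$, and equals the right side of \eqref{moment} on $\n_V$. Then $X-S\in\g_{\ge-1}$. Counting levels gives $\beta(X^{2s}v[1])=(x_0+x_1)v$. Here $x_0$ is the sum of the blocks $V[a]\to V[a]$ of $X$, and $x_1$ is the product of its blocks $V[s]\to W\to V[s+1]$. Regard $\xi$ as a map $V\to W$. By \eqref{trace}, the block $V[s]\to W$ is $-\xi$. So for $Z=e_i\wedge v\in\n_V$ we have
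$$(v,x_0e_i)=(X|Z),\qquad (v,x_1e_i)=-\la\xi(v),\xi(e_i)\ra=-\tfrac12\la Z\xi,\xi\ra .$$
Hence $(v,(x_0+x_1)e_i)=\lambda_V(Z)=(v,e_{i+1})$ for all $v\perp V_i$. This is the second condition in \eqref{defX}.
\end{proof}

We say that $X$ \emph{generates} $y$ if $Xy_j\in y_{j+1}+Y_j$ for $j<t$ with $r\nmid j$, and $Xy_j\in Y_j$ for $j\le t$ with $r\mid j$. The Lie algebra of $N_y$ is spanned by the $y_jx$ with $j<t$ and $x\perp Y_j$. So \eqref{trace} and \eqref{smallness} show that the $X$ of Lemma~\ref{operator} may be taken to generate $y$. Moreover $Xy_t\in Y_t$ if $\phi=\theta^+_y$, and $\la y_t,Xy_t\ra=2\alpha$ if $\phi=\theta_y^\alpha$.

If $X\in\X$ generates $y$, then the row that begins with $v[1]$ is represented by $v[1],Xv[1],\dots$. For each complete row, \eqref{defX} gives
\begin{equation}\label{bottom}
XY^i\subset Y^i,\qquad \beta(Y^i)\subset V_{i+1},\qquad V_i[a]\subset\gr Y^i\ \text{ for all } a .
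\end{equation}

\begin{lemma}\label{step}
If $y$ has length $t<T$, then $J_y(\theta_y)=J_y\bigl(\sum_{y'}\theta_{y'}\bigr)$, where $y'$ runs over the frames of length $t+1$ that extend $y$.
\end{lemma}

\begin{proof}
Write $t=(i-1)r+b$ with $0\le b<r$, and let $v[1]$ be the vector prescribed to begin row $i$. Suppose that $X\in\X$ generates $y$. Then $\beta(Y_t)\subset V_i$. On the other hand, $\beta(X^{2s}v[1])\notin V_i$ if $i<k$, and $\beta(X^{2s-1}v[1])=z\notin V_i$ if $i=k$. Therefore
\begin{equation}\label{notstable}
\text{$Y_t$ cannot both contain $v[1]$ and be stable under $X$.}
\end{equation}

Let $b=0$. There is at most one extension $y'$, and if it exists then $\theta_{y'}=\theta_y^+=\theta_y$. It does exist if $J_y(\theta_y)\neq0$. Indeed, some $X\in\X$ then generates $y$, so $v[1]\notin Y_t$ by \eqref{notstable}, and $v[1]\perp Y_t$ because $v\perp V_i$.

Let $b>0$, and use \eqref{row}. If $J_y(\theta_y^+)\ne0$, Lemma~\ref{operator} gives an $X$ that contradicts \eqref{notstable}. If $b>s$, then $\theta_y^\alpha=0$ by \eqref{smallness}. If $b\le s$ and $J_y(\theta_y^\alpha)\ne0$, we get an $X$ with
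$$2\alpha=\la X^{b-1}v[1],X^bv[1]\ra=\pm\bigl(v,\beta(X^{2b-1}v[1])\bigr).$$
The right side is $0$ if $b<s$. If $b=s$ it is $\pm(v,v)$, which is again $0$ because $t<T$ forces $i<k$. So only the last sum in \eqref{row} contributes.
\end{proof}

For $m\le n$, define the \emph{staircase} to be the frame of length $T$ with rows
\begin{align*}
&e_i[1],\dots,e_i[r-i],\ e_{i+1}[r-i],\dots,e_{i+1}[2s]&&(i\le s,\ i<k),\\
&e_i[1],\dots,e_i[s],\ w_{i-s},\ e_{i+1}[s+1],\dots,e_{i+1}[2s]&&(s<i<k),\\
&z[1],\dots,z[s]&&(i=k).
\end{align*}
For example, when $r=5$ and $k=4$ it is
$$\begin{matrix}
e_1[1]&e_1[2]&e_1[3]&e_1[4]&e_2[4]\\
e_2[1]&e_2[2]&e_2[3]&e_3[3]&e_3[4]\\
e_3[1]&e_3[2]&w_1&e_4[3]&e_4[4]\\
z[1]&z[2].
\end{matrix}$$
The following lemma is the heart of the proof.

\begin{lemma}\label{stair}
Suppose that some $X\in\X$ generates a frame $y$ of length $T$. Then $m\le n$, and $y$ is conjugate to the staircase under $H(F)$.
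\end{lemma}

\begin{proof}
We make two observations, for $i<k$.

(a) \emph{Let $1\le a\le 2s$ be an integer. If $\eta\in\WW_{\le a}$ is congruent to $X^ae_i[1]$ modulo $Y^{i-1}$, then the component of $\eta$ of level $a$ lies in $(e_{i+1}+V_i)[a]$.} Indeed, this component is given by $\beta(X^{2s-a}\eta)$, which by \eqref{bottom} is congruent to $\beta(X^{2s}e_i[1])$ modulo $V_i$.

(b) \emph{We have $X^se_i[1]\notin Y^{i-1}+\WW_{\le s}$.} Otherwise, take the largest $i$ for which this fails. By (a) and \eqref{bottom}, some $\eta\in Y^i$ has leading term $e_{i+1}[s]$. If $i<k-1$, then $X^{s-1}e_{i+1}[1]-\eta\in\WW_{\le s-1}$, and applying $X$ contradicts the choice of $i$. If $i=k-1$, then $\la\eta,X\eta\ra=(e_k,e_k)\ne0$, although $Y^i$ is isotropic.

We now show, row by row, that the entries of $y$ have representatives whose leading terms are independent and agree, modulo earlier ones, with the entries of the staircase, except that the $w_j$ are replaced by other vectors $w_j'\in W$. For $a\le2s$ the leading term of $X^{a-1}v[1]$ is $v[a]$. This takes care of row $k$, and of the entries $e_i[a]$ in each row $i<k$.

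Let $i\le s$. Then $X^{r-i}e_i[1]$ is congruent modulo $Y^{i-1}$ to some $\eta\in\WW_{\le r-i}$. This is trivial for $i=1$, and for $i>1$ it holds because row $i-1$ puts $e_i[r-i+1]$ in $\gr Y^{i-1}$. By (a), the vectors $\eta,X\eta,\dots$ have the required leading terms.

Let $s<i<k$. Row $i-1$ puts $e_i[s+1]$ in $\gr Y^{i-1}$, so $X^se_i[1]$ is congruent modulo $Y^{i-1}$ to some $\eta\in\WW_{\le s}\oplus W$. By (b), the $W$-component $w'_{i-s}$ of $\eta$ does not lie in $\gr Y^{i-1}$. By (a) with $a=s+1$, the vectors $X\eta,X^2\eta,\dots$ have the required leading terms.

An element of $U(F)$ carries $y$ to the frame formed by these leading terms. If $m>0$, the vectors $w'_1,\dots,w'_m$ are independent and pairwise orthogonal. So $m\le n$, and an element of $Sp(W)(F)$ carries them to $w_1,\dots,w_m$.
\end{proof}

Let $y$ be an initial segment of the staircase. At each level $a$, the vectors $e_1[a],e_2[a],\dots$ occur in this order, and $z[a]$ can only come after them. So $N_V$ fixes $y$. Since the entries of $y$ are homogeneous, it follows that
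\begin{equation}\label{stab}
H_y=U_y\rtimes\bigl(N_V\times(U_j\rtimes Sp(W_j))\bigr),
\end{equation}
where $j$ is the number of entries of $y$ that lie in $W$. Put
$$I(y)=\int_{[H_y]}\overline\varphi(h)K(h)\theta_y(h)\,dh .$$

\begin{proposition}\label{reduce}
Let $r>1$. If $m>n$, then \eqref{start} is zero for all choices of data. If $m\le n$ and $y$ is the staircase, then \eqref{start} is zero for all choices of data if and only if $I(y)$ is.
\end{proposition}

\begin{proof}
Call a frame \emph{good} if $m\le n$ and the frame is conjugate under $H(F)$ to an initial segment of the staircase. We claim that $J_y(\theta_y)=0$ when $y$ is not good. For frames of length $T$ this follows from Lemmas~\ref{operator} and~\ref{stair}. For shorter frames use descending induction and Lemma~\ref{step}. No extension $y'$ of $y$ is good, and the $R_y(F)$-orbit of $y'$ contributes an integral of $J_{y'}(\theta_{y'})$ over $R_{y'}(\A)\backslash R_y(\A)$. This proves the claim. Applied to the empty frame, it settles the case $m>n$.

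Now let $y$ and $y'$ be consecutive initial segments of the staircase. If $r$ divides the length of $y$, then $I(y)=I(y')$. Otherwise, Lemma~\ref{step} and the claim allow us to replace $\theta_y$ in $I(y)$ by the sum over the good extensions of $y$. These form the $H_y(F)$-orbit of $y'$. By Lemma~\ref{unfold}, with $N=N_y^+$, the integral $I(y)$ is zero for all choices of data if and only if $I(y')$ is. For the empty frame, $I(y)$ is \eqref{start}.
\end{proof}

\section{The Period Criterion}\label{final}

We now prove Proposition~\ref{criterion}. Suppose first that $r>1$. By Proposition~\ref{reduce}, we may assume that $m\le n$, and we must compute $I(y)$ for the staircase $y$.

Put $p=\max(m,0)$, $d=\max(-m,0)$ and $W'=W_p$. The space $E=Y_T^\perp/Y_T$ has dimension $2\ell$. It is the sum of $W'$ and the span of the $2d$ vectors $e_k[a]$ with $k\le a\le r-k$. Form $U_d\subset Sp(E)$ using the vectors $e_k[k],\dots,e_k[s]$, and let $A'$ be their span. The stabilizer of $y$ in $Sp(\WW)$ is $N_y\rtimes(\HH\rtimes Sp(E))$, where $\HH\cong N_y^+/N_y$ is the Heisenberg group attached to the last entry $z[s]$. Let $\HH'\subset\HH$ be the inverse image of $A'^\perp\subset E$. Then \eqref{stab} becomes
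$$H_y=(H\cap N_y)\rtimes\bigl(\HH'\rtimes U_d\rtimes Sp(W')\bigr),\qquad H\cap N_y=(U\cap N_y)\rtimes(N_V\times U_p),$$
with $U_p\subset Sp(W)$.

We integrate first over $H\cap N_y$, under which $\theta_y$ transforms by $\psi(-\lambda_y)$. Each step $y_j\mapsto y_{j+1}$ within a row is either given by $S$, or has $Sy_j\in Y_j$ and raises the level by at most $\frac12$. At the end of a full row, $Sy_j=0$. Evaluating on the generators $y_jx$ of $\n_y$, we read off the following.
\begin{itemize}
\item On $\n_y\cap\g_{\ge2}$ we have $\lambda_y=(S|\cdot)$.
\item The space $A=\n_y\cap\g_1$ is spanned by the $e_i\otimes w$ with $i<k$ and $w\perp w_j$ for $j<i-s$, together with the $v\otimes w_j$ with $j\le p$ and $v\perp V_{s+j}$. On $A$ we have $\lambda_y=\la\xi,\cdot\ra$, where
$$\xi=-\sum_{j=1}^p\bigl(e_{s+j}^*\otimes w_j+e_{s+j+1}\otimes w_j^*\bigr).$$
\item On $U_p$ we have $\lambda_y=0$. On $N_V$, the form $\lambda_y$ is the sum of the terms of $\lambda_V$ with $i\le s$.
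\end{itemize}
By \eqref{inner}, the integral over $U\cap N_y$ replaces $\vartheta(h)$ by $\vartheta^A(\xi h)$.

Give $e_i$ the weight $2(k-i)$ for $i<k$, and $w_j$ the weight $2(m-j)+1$ for $j\le p$. Give the dual vectors the opposite weights, and give $V'$ and $W'$ weight $0$. Then $A$ is the part of $V\otimes W$ of positive weight, $A^\perp/A=V'\otimes W'$, and $\xi$ has weight $-1$. For $\nu\in N_V$ and $u\in U_p$, the operators $\nu-1$ and $u-1$ raise weights by at least $2$ and $1$ respectively. From this and the formula for $\xi$ we get
\begin{align*}
\nu^{-1}\xi-\xi&\in A,&\tfrac12\la\nu\xi,\xi\ra&=-\sum_{s<i<k}(\nu e_{i+1},e_i^*),\\
u^{-1}\xi-\xi&\in e_k\otimes(uw_p^*)_{W'}+A,&\tfrac12\la u\xi,\xi\ra&=\lambda_\delta(u),
\end{align*}
where the subscript $W'$ denotes the component in $W'$. Identify $e_k\otimes W'$ with $W_p^{\delta}$, and $z\otimes W'$ with $W_p^{-\delta}$. Then \eqref{move} gives
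\begin{equation}\label{weil}
\vartheta^A(\xi\nu uh)\,\psi\bigl(\lambda_V(\nu)-\lambda_y(\nu)\bigr)=\vartheta^A(l_\delta(u)\,\xi h).
\end{equation}
In particular the integrand does not depend on $\nu$.

The element $\xi$ commutes with the Jacobi group of $V'\otimes W'$, and on that group $h\mapsto\vartheta^A(h\xi)$ is an arbitrary theta series. By density, we may take it to be a product $\vartheta_1\vartheta_2$ of theta series of $W_p^{\delta}$ and $W_p^{-\delta}$. On $U_d$ the map $l$ is $l_\delta$. On $\HH'$ it is $l_{-\delta}$, followed by the projection $A'^\perp\to W'$. Thus $I(y)$ becomes
\begin{equation}\label{last}
\int_{[Sp(W')]}\int_{[U_p\times U_d]}\overline\varphi(ug)\,\vartheta_1\bigl(l_\delta(u)l_\delta(u')g\bigr)
\int_{[\HH']}\theta_y(hu'g)\,\vartheta_2(l(h)g)\,dh\,du\,du'\,dg .
\end{equation}
At most one of the groups $U_p$ and $U_d$ is nontrivial.

Apply Lemma~\ref{close} to the first $k-1$ rows of $y$. It shows that, as $\theta$ varies and $\vartheta_3$ runs over the theta series of $E^{-\delta}$, the functions
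$$\rho(g)=\int_{[\HH]}\theta_y(hg)\,\vartheta_3(l_{-\delta}(h)g)\,dh$$
are the functions $FJ_{s,-\delta}(\theta')$, with $\theta'$ in a dense subspace of $\Theta^{(r)}_{2\ell+2s}$. If $d=0$, then $\HH'=\HH$ and \eqref{last} is $\mathcal P_\delta(\varphi,\rho)$. If $d>0$, write $\mathcal P_\delta(\varphi,\rho)$ as an integral over $[\HH\rtimes U_d\rtimes Sp(W)]$, and expand $\vartheta_3$ along $A'$. The terms of \eqref{thetaexp} form one orbit under $\HH(F)$. The constant term has stabilizer $\HH'\rtimes U_d\rtimes Sp(W)$, and on this group it equals $\vartheta_2(l(h)g)$, with $\vartheta_2$ an arbitrary theta series of $W^{-\delta}$. By Lemma~\ref{unfold}, $\mathcal P_\delta(\varphi,\rho)$ is zero for all choices of data if and only if \eqref{last} is. This proves Proposition~\ref{criterion} for $r>1$.

For $r=1$ we have $U=1$, $\theta=1$ and $m=k-1$, and Section~\ref{expansion} is replaced by the classical unfolding \cite{G-R-S1}. Expand $\vartheta$ in \eqref{start} along $V_m\otimes W$. The terms are indexed by $\xi_0=-\sum_{j\le m}e_j^*\otimes x_j$ with $x_j\in W$. By \eqref{move}, the stabilizer of a term in $N_V$ acts on it through a homomorphism to $\HH(V'\otimes W)$. The elements $c(t\,e_i\wedge e_j)$, with $i,j\le m$, act by $\psi(\pm t\la x_i,x_j\ra)$, and $\psi_V$ is trivial on them. So the $x_j$ must be pairwise orthogonal. If they are dependent, we may arrange, using $N_V(F)$, that some $x_i=0$. Take $v=e_{i+1}^*$, or $v=e_k$ if $i=m$. Then the elements $c(t\,e_i\wedge v)$ fix $\xi_0$, while $\psi_V$ is nontrivial on them, so the term contributes zero.

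Hence nothing survives if $m>n$, and otherwise only the orbit of $(x_j)=(w_j)$ survives. By Lemma~\ref{unfold} we may pass to its stabilizer. This is an extension of $U_m\rtimes Sp(W_m)$ by the subgroup of $N_V$ that fixes $V_m$ pointwise. By \eqref{thetaexp} and \eqref{move}, integration over that subgroup against $\psi_V$ turns the term into $\vartheta^A(\xi h)$, where $A$ and $\xi$ are given by the formulas above with $s=0$. Now \eqref{weil}, with $\lambda_y=0$, yields $\mathcal P_\delta(\varphi,\vartheta_2)$, and $\vartheta_2=FJ_{0,-\delta}(1)$. This completes the proof of Proposition~\ref{criterion}.\qed

\section{The Case $k\le n-\frac{r+1}{2}$}\label{small}

It remains to prove Proposition~\ref{lower}. For $a\le n$, let $C_a\subset U_n$ be the unipotent radical with Levi factor $GL_a\times GL_1^{n-a}$. Put $\Psi_a(g)=\int_{[C_a]}\overline\varphi(ug)\psi_\delta(u)\,du$, where $\psi_\delta$ is the character of $U_n$. Let $M_a\subset SL_a$ be the subgroup of matrices with last row $(0,\dots,0,1)$. By cuspidality, $\Psi_a$ has no constant term along the unipotent radical of $M_a$. Hence
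\begin{equation}\label{PS}
\Psi_a(g)=\sum_{\gamma\in M_{a-1}(F)\backslash SL_{a-1}(F)}\Psi_{a-1}(\gamma g)\qquad(a\ge3).
\end{equation}

\begin{lemma}\label{mirabolic}
Let $2\le a\le n$. Let $\tau$ be a smooth genuine function of moderate growth on $[M_a]$ whose Whittaker coefficients, for all generic characters, vanish identically. Then $\int_{[M_a]}\tau(h)\Psi_a(h)\,dh=0$.
\end{lemma}

\begin{proof}
If $a=2$, then $\tau$ is constant and $\Psi_2$ has no constant term. If $a>2$, unfold using \eqref{PS}. The inner integral is $\int_{[M_{a-1}]}\tau'\,\Psi_{a-1}$, formed with translates of the data, where $\tau'$ is the coefficient of $\tau$ along the unipotent radical of $M_a$ against $\psi(-u_{a-1,a})$. This function satisfies the same hypothesis, so the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Since $\varphi$ is rapidly decreasing, the period of an Eisenstein series is meromorphic in its parameter. By (T4), it is enough to treat an absolutely convergent series $\rho(g)=\sum_{\gamma\in P(F)\backslash Sp_{2\ell}(F)}\Phi(\gamma g)$. Here $P$ is the stabilizer of a Lagrangian $\Lambda$, and $\Phi$ is left invariant under the unipotent radical $N_\Lambda(\A)$. By (T3), the Whittaker coefficients on $GL(\Lambda)$ of $\Phi$ and of its translates vanish.

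\emph{The case $m>0$.} Take $\Lambda$ to be the span of $w_{m+1},\dots,w_n$. For $1\le j\le m$, let $D_j\subset Sp(W)$ be the unipotent radical of the stabilizer of the isotropic flag with successive blocks
$$Fw_1,\ \dots,\ Fw_{j-1},\ \Lambda\oplus Fw_j,\ Fw_{j+1},\ \dots,\ Fw_m .$$
The formula that defines $\psi_\delta$ on $U_m$ gives a character of each $D_j$. Put
$$Q_j=\int_{[SL(\Lambda)]}\Phi(h)\int_{[D_j]}\overline\varphi(uh)\,\psi_\delta(u)\,du\,dh .$$
Unfold $\rho$, and then expand $\vartheta$ along $\Lambda$. The group $U_m(F)$ permutes the terms transitively, so the period is an integral of translates of $Q_m$.

For $j>1$, the group $D_j$ is generated by $D_j\cap D_{j-1}$ and $\Hom(\Lambda,Fw_{j-1})$, while $D_{j-1}/(D_j\cap D_{j-1})=\Hom(Fw_j,\Lambda)$. The group $\Hom(\Lambda,Fw_{j-1})$ normalizes $D_{j-1}$, and it acts simply transitively on the characters of $[D_{j-1}]$ that agree with $\psi_\delta$ on the intersection. By Lemma~\ref{unfold}, $Q_j$ is zero for all choices of data if $Q_{j-1}$ is. Finally, reorder the basis as $w_{m+1},\dots,w_n,w_1,\dots,w_m$. Then $Q_1=\int_{[SL_\ell]}\Phi\,\Psi_{\ell+1}$, which is zero by \eqref{PS} and Lemma~\ref{mirabolic}.

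\emph{The case $m\le0$.} Put $d=-m$. Then $d<s$, so $n=\ell-d\geq2$. Let $x_1,\dots,x_d$ be the first vectors of the basis for $Sp_{2\ell}$, and let $L_j$ be the span of $x_1,\dots,x_j$. The terms of $\rho$ are indexed by Lagrangians $\Lambda$, which we group into orbits under $U_d\rtimes Sp(W)$.

Suppose that $\Lambda\cap L_d\ne0$. Choose $x\in\Lambda\cap(x_j+L_{j-1})$ with $j\le d$ maximal. If $j=d$, put $x'=x$. If $j<d$, then $x_{j+1}\notin\Lambda+L_j$, so we can choose $x'\in\Lambda\cap L_j^\perp$ with $\la x',x_{j+1}\ra\ne0$. In both cases the elements $1+t\,xx'$ lie in $U_d\cap N_\Lambda$, and $l_\delta$ maps them onto the center of the Heisenberg group. So this orbit contributes zero.

The other Lagrangians form one orbit. It is represented by $\Lambda=\Lambda_0\oplus Fx_d^*\oplus\dots\oplus Fx_1^*$, where $\Lambda_0$ is the span of $w_1,\dots,w_n$. The stabilizer is $U'\rtimes P_0$, where $P_0$ is the Siegel parabolic subgroup of $Sp(W)$, and $U'\subset GL(\Lambda)$ is the unipotent radical of type $(n,1,\dots,1)$. Expand $\vartheta$ along $\Lambda_0$, and use \eqref{thetaexp} and \eqref{move}. The term $\xi=0$ is invariant under $C_n$, as is $\Phi$, so it contributes zero by cuspidality. The other terms form the orbit of $\xi=w_n^*$ under $SL_n(F)$. On that term $C_n$ acts by $\psi_\delta$, the group $M_n$ acts trivially, and $U'$ acts by a character $\chi$ that is nontrivial on each of its $d$ simple root groups. So we obtain the inner integral
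$$\int_{[M_n]}\tau(h)\Psi_n(h)\,dh,\qquad\tau(h)=\int_{[U']}\Phi(uh)\chi(u)\,du .$$
The Whittaker coefficients of $\tau$ are Whittaker coefficients of $\Phi$ on $GL(\Lambda)$. Hence this integral is zero by Lemma~\ref{mirabolic}.
\end{proof}

We end with a remark on the hypotheses, which is not used above. When $r=1$ the descent is the whole Weil representation, including its odd parts. The Descent Conjecture should therefore not be regarded as automatic in that case, and without it the lower bound in Theorem~\ref{main}(1) can fail. For example, lift a cuspidal representation of $SL_2$ to a cuspidal representation of the split group $O_4$, and twist the result by the determinant at two finite places. By the conservation relation \cite{S-Z}, the first nonzero lift $\pi$ of the twist lives on $Sp_{2n}$ with $n\ge3$. It is cuspidal, and by \cite{Moe} it is irreducible and lifts back to the twist. So $\sigma^{(1)}_{n,2}$ is a nonzero space of cusp forms on the split group $SO_4$. It is therefore generic, although $k=2<n$. We make no claim about the truth of the Descent Conjecture for $r>1$. Propositions~\ref{criterion} and~\ref{lower} hold independently of it.

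\begin{thebibliography}{G-G-K-P-S}

\bibitem[Cai]{Cai} Cai, Y.: Fourier coefficients for theta representations on covers of general linear groups. Trans. Amer. Math. Soc. {\bf 371} (2019), 7585--7626.

\bibitem[F-G1]{F-G1} Friedberg, S.; Ginzburg, D.: Theta functions on covers of symplectic groups. Bull. Iranian Math. Soc. {\bf 43} (2017), no. 4, 89--116.

\bibitem[F-G2]{F-G2} Friedberg, S.; Ginzburg, D.: Classical theta lifts for higher metaplectic covering groups. Geom. Funct. Anal. {\bf 30} (2020), 1531--1582.

\bibitem[F-G3]{F-G3} Friedberg, S.; Ginzburg, D.: On the Whittaker range of the generalized metaplectic theta lift. arXiv:2109.05099.

\bibitem[G-R-S1]{G-R-S1} Ginzburg, D.; Rallis, S.; Soudry, D.: Periods, poles of $L$-functions and symplectic-orthogonal theta lifts. J. reine angew. Math. {\bf 487} (1997), 85--114.

\bibitem[G-R-S2]{G-R-S2} Ginzburg, D.; Rallis, S.; Soudry, D.: $L$-functions for symplectic groups. Bull. Soc. Math. France {\bf 126} (1998), 181--244.

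\bibitem[G-R-S3]{G-R-S3} Ginzburg, D.; Rallis, S.; Soudry, D.: The descent map from automorphic representations of $GL(n)$ to classical groups. World Scientific, Hackensack, NJ (2011).

\bibitem[G-G-S]{G-G-S} Gomez, R.; Gourevitch, D.; Sahi, S.: Generalized and degenerate Whittaker models. Compos. Math. {\bf 153} (2017), 223--256.

\bibitem[G-Z]{G-Z} Gomez, R.; Zhu, C.-B.: Local theta lifting of generalized Whittaker models associated to nilpotent orbits. Geom. Funct. Anal. {\bf 24} (2014), 796--853.

\bibitem[G-G-K-P-S]{G-G-K-P-S} Gourevitch, D.; Gustafsson, H. P. A.; Kleinschmidt, A.; Persson, D.; Sahi, S.: A reduction principle for Fourier coefficients of automorphic forms. arXiv:1811.05966.

\bibitem[K-P]{K-P} Kazhdan, D. A.; Patterson, S. J.: Metaplectic forms. Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 59} (1984), 35--142.

\bibitem[Moe]{Moe} M\oe glin, C.: Non nullit\'e de certains rel\`evements par s\'eries th\^eta. J. Lie Theory {\bf 7} (1997), 201--229.

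\bibitem[M-W]{M-W} M\oe glin, C.; Waldspurger, J.-L.: Spectral decomposition and Eisenstein series. Cambridge Tracts in Mathematics 113, Cambridge University Press (1995).

\bibitem[PS]{PS} Piatetski-Shapiro, I. I.: Multiplicity one theorems. Proc. Sympos. Pure Math. {\bf 33}, Part 1, Amer. Math. Soc. (1979), 209--212.

\bibitem[Sh]{Sh} Shalika, J. A.: The multiplicity one theorem for $GL_n$. Ann. of Math. {\bf 100} (1974), 171--193.

\bibitem[S-Z]{S-Z} Sun, B.; Zhu, C.-B.: Conservation relations for local theta correspondence. J. Amer. Math. Soc. {\bf 28} (2015), 939--983.

\bibitem[W]{W} Wang, B. P. J.: Global theta lifting and automorphic periods associated to nilpotent orbits. arXiv:2311.14234.

\end{thebibliography}
\end{document}
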